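\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Optical generation of permanent solitons in an ideal Fermi gas and the quarter--atom limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which density pulses can travel forever without changing shape in a one--dimensional gas of non--interacting fermions. A profile $f$ on a background $\rho_0$ can do so if and only if its Fourier transform obeys $|\hat f|\le 1/4$ and $\int|\hat f|\,dq\le2\pi\rho_0$. A true soliton thus carries at most a quarter of an atom. For a Gaussian pulse of width $d$ with $Q>1/4$ atoms, the longest lifetime allowed by any many--body state is of order $md^2/[\hbar(Q-1/4)]$, up to a logarithm near the threshold. Below the threshold we find the exact minimal energy per unit lifetime of a pulse moving at the Fermi velocity. We also show that slow phase imprinting with a moving mask generates permanent bright--dark pairs on a ring, at zero and finite temperatures.
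\end{abstract}

\maketitle

\section{Introduction}

Since atomic fermions were first cooled to degeneracy \cite{Jin}, it has become possible to hold them in ring traps and to write a chosen phase on them with light \cite{rings}. Phase imprinting is also a standard way of making solitons in Bose--Einstein condensates \cite{BEC}. In a cold spin--polarized Fermi gas there is no interaction to balance the dispersion, so it is natural to ask how long a pulse can keep its shape.

Karpiuk {\it et al.} \cite{source} showed that a smooth phase step of height $\phi_0$ and width $d$ launches a bright and a dark quasisoliton at the Fermi velocity, each carrying $\phi_0/2\pi$ atoms. They estimated a lifetime of order $md^2/\hbar$, which temperature reduces further. Larger pulses were later found to break into shocks \cite{shocks}. The same problem arises for hard--core bosons, which have the density dynamics of free fermions \cite{Girardeau}. There, dark solitons built from hole excitations spread \cite{holes}. In the recent multi--hole construction of Sarvi, Vianello, and Caux \cite{Caux} the lifetime scales as the inverse square of the momentum window, i.e., again as the width squared.

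Some rigidly moving solutions are known as well. Extending an example of Girardeau and Wright \cite{GW}, Tettamanti and Parola \cite{TP} found a one--parameter family of exact dark solitons. Their orbitals superpose two plane waves that are degenerate in the moving frame. None of the methods they tested, phase imprinting included, generated these states. The same kind of interference underlies dark and antidark optical beams \cite{optics} and the many coexisting canals and ridges of a fermionic quantum carpet \cite{carpets}.

These works concern particular families of states. In this paper we optimize over all states of the gas. By a soliton we mean a mean density equal to $\rho_0+f(x-vt)$ at all times. We obtain:

(i) a necessary and sufficient condition for $f$ to be a soliton, Eq.~(\ref{criterion});

(ii) a bound on the lifetime above the threshold that holds for any preparation, Eq.~(\ref{life}), and states that reach it up to a logarithm, Eq.~(\ref{gauss});

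(iii) the exact energy cost of a long lifetime below the threshold, Eq.~(\ref{power});

(iv) an optical method of making solitons from the equilibrium gas on a ring, with an error bound uniform in time, atom number, and temperature, Eq.~(\ref{error}).

No gradient expansion or small--amplitude approximation is used.

Section \ref{ring} describes the optical method. Section \ref{wigner} uses the Wigner function to derive the existence criterion and the lifetime bounds. The energy cost is calculated in Sec.~\ref{energy}, and Sec.~\ref{concl} contains our conclusions.

\section{Solitons from the many--body Schr\"odinger equation}
\label{ring}

We put $\hbar=m=1$ and $\hat f(q)=\int f(x)e^{-iqx}dx$. The density is the diagonal of the one--particle density matrix $\gamma$, normalized to the number of atoms, which obeys $i\dot\gamma=[H,\gamma]$. The Pauli principle reads
\begin{equation}
0\le\gamma\le1 . \label{pauli}
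\end{equation}
Conversely, every such operator belongs to a quasi--free fermionic state, and projections correspond to Slater determinants. We write $\|\cdot\|_1$ for the trace norm.

From now on $x$ is measured from a point moving with velocity $v$, and the plane wave of momentum $k$ is labeled by $\kappa=k-v$. Up to a constant the free Hamiltonian is then $H_0=\kappa^2/2$, and a soliton is a stationary density.

\subsection{Zero temperature}

Consider a ring of length $L$. Let $v$ be an odd multiple of $\pi/L$, so that all $\kappa$ are odd multiples of $\pi/L$ too. The gas starts from a state $\gamma_0$ that is diagonal in momentum, with occupations $n_k$. For $0<t<\tau_p$ we apply the optical potential $\phi(x)/\tau_p$, which moves with velocity $v$ in the laboratory. Here
\begin{equation}
\phi(x)=\sum_q\phi_qe^{iqx},\qquad \Phi=\sum_q|\phi_q|<\infty,
\end{equation}
$\phi_{-q}=\phi_q^*$, and $q$ runs over odd multiples of $2\pi/L$.

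Ordinary phase imprinting is the limit $\tau_p\to0$. We take the opposite limit, in which only the resonant part
\begin{equation}
\phi_{\rm res}=\sum_\kappa\phi_{2\kappa}|\kappa\rangle\langle-\kappa|
\end{equation}
acts. This resonance is known from the stirring of hard--core bosons by a point barrier \cite{Schenke}. Since $\phi_{\rm res}$ commutes with $H_0$, so does
\begin{equation}
\gamma_{\rm res}(t)=e^{-i\phi_{\rm res}t/\tau_p}\,\gamma_0\,e^{i\phi_{\rm res}t/\tau_p}.
\end{equation}
The state $\gamma_s=\gamma_{\rm res}(\tau_p)$ is therefore exactly stationary once the light is off. Each pair $\pm\kappa$ has undergone a Rabi rotation, and $g(\kappa)=\langle\kappa|\gamma_s|-\kappa\rangle$ equals
\begin{equation}
g(\kappa)=-\frac i2(n_{v-\kappa}-n_{v+\kappa})\frac{\phi_{2\kappa}}{|\phi_{2\kappa}|}\sin2|\phi_{2\kappa}| . \label{rabi}
\end{equation}
The density is $\rho_s=\rho_0+L^{-1}\sum_\kappa g(\kappa)e^{2i\kappa x}$.

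Take the ground state of an odd number of atoms and $v=v_F=k_F=\pi\rho_0$. The difference of occupations in Eq.~(\ref{rabi}) is then $1$ for $0<\kappa<2k_F$. Let $f$ be any real integrable profile with $|\hat f|\le1/4$ and $\hat f=0$ for $|q|\ge4k_F$. The mask
\begin{equation}
\phi_q=\frac i2\,\frac{\hat f(q)}{|\hat f(q)|}\arcsin\big(4|\hat f(q)|\big),\qquad q>0,
\end{equation}
gives $g(\kappa)=2\hat f(2\kappa)$. Comparing Fourier coefficients, we get
\begin{equation}
\rho_s(x)=\rho_0+\sum_{j=-\infty}^{\infty}(-1)^jf(x-jL/2). \label{pair}
\end{equation}
This is a bright and a dark soliton of prescribed shape, circulating on opposite sides of the ring.

\subsection{Finite temperatures and pulse durations}

Equation (\ref{rabi}) holds for Fermi--Dirac occupations as well. The density (\ref{pair}) can thus be reached whenever
\begin{equation}
|\hat f(q)|\le\tfrac14\,|n_{v-q/2}-n_{v+q/2}| .
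\end{equation}
Temperature restricts the amplitude but causes no decay.

We now justify dropping the nonresonant terms. Let $n_k$ be any non--increasing function of $|k|$ with values in $[0,1]$ and a finite sum, and put $t_L=(L/2\pi)^2$. We show that the exact density obeys
\begin{equation}
\int_0^L|\rho(x,t)-\rho_s(x)|\,dx\le5\,\Phi(1+\Phi)^2\,\frac{t_L}{\tau_p} \label{error}
\end{equation}
for all $t\ge\tau_p$.

As in standard averaging theory, define $S_{\kappa\kappa'}=2\phi_{\kappa-\kappa'}/(\kappa^2-\kappa'^2)$ for $\kappa'\ne\pm\kappa$, and $S_{\kappa\kappa'}=0$ otherwise. Then $[H_0,S]=\phi-\phi_{\rm res}$. For coupled modes $\kappa+\kappa'$ is a multiple of $4\pi/L$, so $|S_{\kappa\kappa'}|\le L|\phi_q|/(2\pi|q|)$ with $q=\kappa-\kappa'$. The total variation of $n_k$ is at most $2$, so $\sum_k|n_{k+q}-n_k|\le|q|L/\pi$. It follows that
\begin{equation*}
\|S\|\le t_L\Phi,\qquad \|[S,\gamma_0]\|_1\le2t_L\Phi .
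\end{equation*}
Also $\|\dot\gamma_{\rm res}\|_1=\|[\phi_{\rm res},\gamma_0]\|_1/\tau_p\le\Phi/\tau_p$. During the pulse the operator $X=[S,\gamma_{\rm res}]$ therefore satisfies
\begin{equation*}
\|\dot X\|_1\le2t_L\Phi^2/\tau_p,\qquad \|X\|_1\le2t_L\Phi(1+\Phi).
\end{equation*}
Since $[H_0,X]=[\phi-\phi_{\rm res},\gamma_{\rm res}]$, the combination $\tilde\gamma=\gamma_{\rm res}-X/\tau_p$ solves
\begin{equation*}
i\partial_t\tilde\gamma-[H_0+\phi/\tau_p,\tilde\gamma]=-i\dot X/\tau_p+[\phi,X]/\tau_p^2 .
\end{equation*}
We integrate the norm of the right--hand side over the pulse and add $\|X\|_1/\tau_p$ at both ends. This gives
\begin{equation*}
\|\gamma(\tau_p)-\gamma_s\|_1\le[4\Phi(1+\Phi)^2+2\Phi^2]\,t_L/\tau_p .
\end{equation*}
Free evolution conserves this norm, and the norm bounds the integral in Eq.~(\ref{error}). The estimate follows.

\section{Wigner function analysis}
\label{wigner}

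We turn to the infinite line and to arbitrary states. The spatial Fourier transform of the Wigner function is, up to normalization,
\begin{equation*}
\Gamma(q,P)=\gamma(P+q/2,\,P-q/2),
\end{equation*}
where $\gamma(\kappa,\kappa')$ is the momentum kernel at $t=0$. Free flight gives
\begin{equation}
\hat\rho(q,t)=\int dP\,\Gamma(q,P)\,e^{-iqPt}. \label{flight}
\end{equation}
To a function $A(q,P)$ we assign the operator $\mathsf A$ with $\langle P-q/2|\mathsf A|P+q/2\rangle=A(q,P)$, so that $\iint\Gamma A\,dq\,dP=\Tr\gamma\mathsf A$. Below, $C$ denotes numerical constants whose values may change from line to line.

We need two estimates. The first is
\begin{equation}
\|\mathsf A\|_1\le C\sum_{i+j\le3}\iint|\partial_q^i\partial_P^jA|\,dq\,dP . \label{trace}
\end{equation}
To see this, cut the kernel with a smooth periodic partition of unity into pieces supported in unit squares of the $(\kappa,\kappa')$ plane. Expand each piece in a double Fourier series. Every harmonic is a rank--one operator of unit norm. After three integrations by parts the coefficients decay as the inverse cube of the index, so they are summable.

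The same expansion shows that $\Tr\mathsf A$ is the integral of the diagonal of the kernel. Thus $\Tr\mathsf A=0$ if $A$ vanishes near $q=0$. In that case Eq.~(\ref{pauli}) gives the second estimate,
\begin{equation}
|\Tr\gamma\mathsf A|=|\Tr(\gamma-\tfrac12)\mathsf A|\le\tfrac12\|\mathsf A\|_1 . \label{half}
\end{equation}

We use Eq.~(\ref{flight}) only after integrating it with smooth, compactly supported functions of $q$ and $t$. In this form it holds for an infinite gas too, provided $\rho/(1+x^2)$ is integrable over $x$ and the times considered. One writes $\gamma=\sum_j|\psi_j\rangle\langle\psi_j|$, truncates the sum, and applies dominated convergence.

\subsection{Existence criterion}

Let $f$ be real and either integrable or square integrable, and let $v$ be arbitrary. {\it A state with density $\rho_0+f$ at all times exists if and only if}
\begin{equation}
\|\hat f\|_\infty\le\frac14,\qquad \int\frac{dq}{2\pi}|\hat f(q)|\le\rho_0 . \label{criterion}
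\end{equation}

For sufficiency we take
\begin{equation}
\gamma(\kappa,\kappa')=n(\kappa)\delta(\kappa-\kappa')+g(\kappa)\delta(\kappa+\kappa') \label{block}
\end{equation}
with $g(\kappa)=2\hat f(2\kappa)$. The solutions of Ref.~\cite{TP} are of this form. The conditions (\ref{criterion}) allow us to choose $n$ with $|g|\le n\le1-|g|$ and $\int n\,d\kappa=2\pi\rho_0$. Every $2\times2$ block then lies between $0$ and $1$, and the density is $\rho_0+f$.

For necessity, let $\gamma$ be any state with this density. Its averages over $0<t<\tau$ have the same density. Let $\bar\gamma$ be a weak limit point of these averages as $\tau\to\infty$. It obeys Eq.~(\ref{pauli}) and commutes with $H_0$, so it has the form (\ref{block}) with
\begin{equation}
|g(\kappa)|\le\tfrac12,\qquad 2|g(\kappa)|\le n(\kappa)+n(-\kappa). \label{2x2}
\end{equation}
Choose $A=u(q)\hat w(qP)$, where $u$ and $w$ are smooth with compact support, $u$ is supported in $q>0$, and $\int w\,dt=1$. By Eq.~(\ref{flight}) every time average has $\Tr\gamma\mathsf A=\int u\hat f\,dq$. By Eq.~(\ref{trace}) $\mathsf A$ is trace class, so this value survives the weak limit. On the other hand, $\Tr\bar\gamma\mathsf A=\frac12\int u(q)g(q/2)\,dq$. Hence $g(\kappa)=2\hat f(2\kappa)$, and the first condition follows.

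By Fatou's lemma the density of $\bar\gamma$ is at most $\rho_0+f$. Each pair $\pm\kappa$ contributes a non--negative amount to it, so for any $\kappa_0>0$
\begin{equation*}
\int_{-\kappa_0}^{\kappa_0}\frac{d\kappa}{2\pi}\big[n(\kappa)+g(\kappa)e^{2i\kappa x}\big]\le\rho_0+f(x).
\end{equation*}
Averaging over the whole $x$ axis and letting $\kappa_0\to\infty$ gives $\int n\,d\kappa\le2\pi\rho_0$. Since $\int|\hat f|\,dq=\int|g|\,d\kappa$, Eq.~(\ref{2x2}) yields the second condition.

For integrable $f$ the number of excess or missing atoms is $Q=|\hat f(0)|$, so $Q\le1/4$. Each quasisoliton of Ref.~\cite{source} has the profile $\pm\phi_0\,{\rm sech}^2(x/d)/(4\pi d)$, with
\begin{equation*}
\hat f(q)=\pm\frac{\phi_0}{2\pi}\,\frac{\pi qd/2}{\sinh(\pi qd/2)} .
\end{equation*}
If its height does not exceed $\rho_0$, such a pulse can be made permanent precisely when $\phi_0\le\pi/2$. The steps $\pi$ and $2\pi$ used there lie above this limit.

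\subsection{Lifetime above the threshold}

Let $0<q_1<q_2$ and $a>0$, and let $\alpha$ be a fixed phase. {\it If some state satisfies ${\rm Re}\,[e^{i\alpha}\hat\rho(q,t)]\ge\frac14+a$ for $q_1\le q\le q_2$ and $|t|\le\tau/2$, then}
\begin{equation}
\tau\le C\,\frac{\ln(1+1/a)}{q_1(q_2-q_1)} . \label{life}
\end{equation}
The constant does not depend on the density, energy, or temperature of the gas, or on $v$.

The idea is that a suitable Gaussian average of $\hat\rho$ equals half the coherence between two wave packets. Put $q_0=(q_1+q_2)/2$, $\Delta=(q_2-q_1)/2$, $Y=q_1\tau/2$, and $s=\Delta Y/4$. Define
\begin{equation*}
G_0(\xi)=\sqrt{s/\pi}\,e^{-s\xi^2},\qquad G=c\,G_0 ,
\end{equation*}
where $0\le c\le1$ is a fixed smooth cutoff, equal to $1$ for $|\xi|\le1/2$ and supported in $|\xi|<1$.

We integrate $\hat\rho$ at $q=q_0+\Delta\xi$, $t=Y\eta/q$ with the weight $G(\xi)G(\eta)\,d\xi\,d\eta$. All these points lie in the assumed window. By Eq.~(\ref{flight}) the result is $\Tr\gamma\mathsf A$ with
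\begin{equation*}
A(q,P)=\Delta^{-1}G\big((q-q_0)/\Delta\big)\,\hat G(YP).
\end{equation*}
With $Z=(\int G\,d\xi)^2$, Eq.~(\ref{half}) gives
\begin{equation}
(\tfrac14+a)\,Z\le\tfrac12\|\mathsf A\|_1 . \label{test}
\end{equation}
Shifts of $\kappa$ and $\kappa'$ and rescaling by $\Delta$ are unitary. The trace norm can therefore be computed from the function $G(q)\hat G(4sP)$. Without the cutoff this function is
\begin{equation*}
G_0(q)\hat G_0(4sP)=\sqrt{s/\pi}\;e^{-2s\kappa^2}e^{-2s\kappa'^2},
\end{equation*}
a rank--one kernel of trace norm exactly $1/2$.

Let $s\ge1$. The difference $G-G_0$ vanishes for $|\xi|\le1/2$, so each of its Schwartz seminorms is at most a power of $s$ times $Ce^{-s/4}$. The seminorms of $G$ and $G_0$ grow at most as powers of $s$. Equation (\ref{trace}) then gives $\|\mathsf A\|_1\le\frac12+Ce^{-s/5}$. We also have $Z\ge1-Ce^{-s/5}$ and $Z\ge1/C$. Hence Eq.~(\ref{test}) implies $a\le Ce^{-s/5}$.

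Let $s\le1$. Now $G/\sqrt s$ has uniformly bounded seminorms. The two factors $\sqrt s$ cancel the factor $1/s$ from the $P$ integral in Eq.~(\ref{trace}), so $\|\mathsf A\|_1\le C$. Since $Z\ge s/C$, we get $a\le C/s$.

In both cases $s\le C\ln(1+1/a)$, which is Eq.~(\ref{life}).

To see how sharp this is, take $\hat f=\pm Qe^{-q^2d^2/2}$ with $\epsilon=Q-\frac14>0$, on a background $\rho_0\ge3|f(0)|$. Let $\tau_{\max}$ be the supremum, over all states, of the time for which the density stays equal to $\rho_0+f$. In ordinary units,
\begin{equation}
\frac{\pi}{12\,\epsilon}\le\frac{\hbar\tau_{\max}}{md^2}\le C\,\frac{1+\ln(1+1/\epsilon)}{\epsilon}. \label{gauss}
\end{equation}
The upper bound is Eq.~(\ref{life}) with $q_2=2q_1=\sqrt{\epsilon/Q}/d$ and $a=\epsilon/2$. Taking $a=\epsilon/4$ shows that it also tolerates a distortion $\int|\rho-\rho_0-f|\,dx\le\epsilon/4$.

For the lower bound we construct a state with $\tau=\pi d^2/(12\epsilon)$. Put $b=1/(16Q)$ and split $\hat f=\hat f_1+\hat f_2$, where $\hat f_1=\pm\min(|\hat f|,b)$. We represent $f_1$ by Eq.~(\ref{block}) with $g(\kappa)=2\hat f_1(2\kappa)$, and add the Hermitian kernel $K(\kappa,\kappa')=\hat f_2(q)M_q(P)$, where
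\begin{equation*}
M_q(P)=\int\frac{dy}{2\pi}\,\Lambda\Big(\frac{2y}{|q|\tau}\Big)e^{iPy}.
\end{equation*}
Here $\Lambda$ equals $1$ on $[-1,1]$ and falls linearly to $0$ at $\pm2$. By Eq.~(\ref{flight}), $K$ adds exactly $f_2$ to the density for $|t|\le\tau/2$.

It remains to satisfy the Pauli principle. We have $|M_q|\le3|q|\tau/4\pi$. Writing $\Lambda$ as a difference of two triangles also gives $\int|M_q|\,dP\le3$. Using $Q-b\le2\epsilon$, we find
\begin{equation*}
\int|q\hat f_2|\,dq=\frac2{d^2}\int_b^Q\Big(1-\frac bz\Big)dz\le\frac{8\epsilon^2}{Qd^2}.
\end{equation*}
Therefore $r(\kappa)=\int|K(\kappa,\kappa')|\,d\kappa'\le\epsilon/2Q$, and
\begin{equation*}
|g|+r\le2b+\frac{\epsilon}{2Q}=\frac12 .
\end{equation*}
Moreover $\int(|g|+r)\,d\kappa\le3\int|\hat f|\,dq\le2\pi\rho_0$. We may thus choose $n$ between $|g|+r$ and $1-|g|-r$, with $\int n\,d\kappa=2\pi\rho_0$. The Schwarz inequality gives $\pm K\le r$ as operators, so Eq.~(\ref{pauli}) holds. This proves Eq.~(\ref{gauss}).

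For large $Q$ both sides of Eq.~(\ref{gauss}) give $\tau_{\max}\sim md^2/\hbar Q$, the scale of the shock time \cite{shocks}. No preparation can improve on this by more than a constant factor.

\section{Density matrix bounds on the energy}
\label{energy}

The states (\ref{block}) differ from the Fermi sea along the whole line. We now ask how much energy is needed to keep a pulse for a long but finite time. Let $v=v_F=k_F=\pi\rho_0$. As in Sec.~\ref{ring}, let $f$ be integrable, with $|\hat f|\le1/4$ and $\hat f=0$ for $|q|\ge4k_F$, and write $g(\kappa)=2\hat f(2\kappa)$.

The energy above the Fermi sea, at fixed chemical potential, is \cite{FLLS}
\begin{equation}
E=\frac12\int dk\,|k^2-k_F^2|\,\nu(k).
\end{equation}
Here $\nu$ is the number of atoms ($|k|>k_F$) or holes ($|k|<k_F$) per unit momentum. We constrain the density only near the pulse, through the distortion
\begin{equation}
D=\frac1\tau\int_{-\tau/2}^{\tau/2}\!dt\int dx\,\frac{|\rho(x,t)-\rho_0-f(x)|}{1+x^2}.
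\end{equation}
The unit of length in the weight plays no role.

{\it Every family of states with $D\to0$ as $\tau\to\infty$ has $\liminf E/\tau\ge W$, where, in ordinary units,}
\begin{equation}
W=\frac{\hbar^2v_F}{16\pi m}\int_0^\infty\! dq\,q^2\Big[1-\sqrt{1-16|\hat f(q)|^2}\,\Big]. \label{power}
\end{equation}
{\it There are Slater determinants with $D\to0$ and $E/\tau\to W$.}

The optimal lifetime at fixed shape and width thus grows linearly with energy. For weak pulses $W\approx(\hbar^2v_F/2m)\int f'^2dx$. In the proof we use the increasing convex function $\sigma(z)=(1-\sqrt{1-4z^2})/2$ on $[0,\frac12]$, in terms of which
\begin{equation}
W=\frac{k_F}{\pi}\int_0^{2k_F}d\kappa\,\kappa^2\,\sigma(|g(\kappa)|). \label{power2}
\end{equation}

\subsection{Lower bound}

Let $\chi$ be a real, smooth, normalized function with compact support in $(0,2k_F)$. The packets $\chi_\pm(\kappa)=\chi(\pm\kappa)$ lie above and below the Fermi level. Define
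\begin{align*}
p(t)&=\langle\chi_+|\gamma(t)|\chi_+\rangle,\qquad z(t)=\langle\chi_+|\gamma(t)|\chi_-\rangle,\\
h(t)&=\langle\chi_-|1-\gamma(t)|\chi_-\rangle .
\end{align*}
Equation (\ref{pauli}) gives $|z|^2\le p(1-h)$ and $|z|^2\le h(1-p)$. With $\mu=\min(p,h)$ this implies $|z|^2\le\mu(1-\mu)$, so
\begin{equation}
p\ge\sigma(|z|),\qquad h\ge\sigma(|z|). \label{ph}
\end{equation}

Next we show that the density fixes the time average of $z$. Let $F(t)=\int\chi(q/2)^2\hat\rho(q,t)\,dq$. Equation (\ref{flight}) yields the exact identity
\begin{equation}
z(t)-F(t)=\frac{d^2}{dt^2}\Tr\gamma(t)\mathsf B, \label{virial}
\end{equation}
where
\begin{equation*}
B(q,P)=\frac{\chi(q/2)^2-\chi(q/2+P)\chi(q/2-P)}{q^2P^2}.
\end{equation*}
The numerator is even in $P$, vanishes at $P=0$, and is supported in a compact range of $q>0$. Thus $B$ is smooth, and it decays at least as $P^{-2}$ together with its derivatives. By Eq.~(\ref{trace}), $\Tr\gamma\mathsf B$ is bounded uniformly over all states.

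Fix $\beta>0$ and a smooth $w$ supported in $(-\frac12,\frac12)$, with $0\le w\le1+\beta$ and $\int w=1$. We average Eq.~(\ref{virial}) with the weight $w(t/\tau)/\tau$. After two integrations by parts the right--hand side is $O(\tau^{-2})$. The quantity $F$ is the integral of $\rho$ with a rapidly decreasing function of zero mean. Since $D\to0$, the averages of $F$ and $z$ both tend to $\bar g=\int\chi^2g\,d\kappa$. Equation (\ref{ph}) and Jensen's inequality now give
\begin{equation}
\liminf_{\tau\to\infty}\frac{1+\beta}{\tau}\int_{-\infty}^{\infty}p(t)\,dt\ge\sigma(|\bar g|), \label{jensen}
\end{equation}
and the same holds for $h$.

On the other hand, Plancherel's theorem in the variable $\kappa^2/2$ gives
\begin{equation}
\int_{-\infty}^{\infty}p(t)\,dt=2\pi\int\frac{d\kappa}{\kappa}\,\chi(\kappa)^2\,\nu(k_F+\kappa). \label{planch}
\end{equation}
For $h$ one replaces $\nu(k_F+\kappa)$ by $\nu(k_F-\kappa)$.

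Divide $(0,2k_F)$ into intervals $I=(\kappa_I,\kappa_I+\ell)$. In each, choose $\chi$ supported in $I$ with $\chi^2\le(1+\beta)/\ell$. Equations (\ref{jensen}) and (\ref{planch}) imply
\begin{equation*}
\liminf_{\tau\to\infty}\frac1\tau\int_I\nu(k_F\pm\kappa)\,d\kappa\ge\frac{\ell\,\kappa_I\,\sigma(|\bar g_I|)}{2\pi(1+\beta)^2}.
\end{equation*}
An atom at $k_F+\kappa$ and a hole at $k_F-\kappa$ cost $k_F\kappa\pm\kappa^2/2$, which add up to $2k_F\kappa$. We multiply by the smallest values of these costs on $I$, sum over both signs and all $I$, and let $\ell,\beta\to0$. Since $g$ is continuous, the Riemann sum converges to Eq.~(\ref{power2}).

\subsection{Optimal states}

Use the same intervals, and let $g_I$ be the value of $g$ at the center of $I$. Write $g_I=e^{i\alpha}\sin\theta\cos\theta$ with $\sin^2\theta=\sigma(|g_I|)$. With $\Omega=\int_I\kappa\,d\kappa$ and $t_j=2\pi j/\Omega$, the functions
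\begin{equation*}
\chi_j(\kappa)=\sqrt{\kappa/\Omega}\;e^{it_j\kappa^2/2},\qquad j\in\mathbb Z,
\end{equation*}
form an orthonormal basis on $I$. In the Fermi sea the packets $\chi_{j-}$ are filled and the packets $\chi_{j+}$ are empty. For each $I$ and each $j$ with $|t_j|\le\tau/2$ we make the replacement
\begin{equation}
\chi_{j-}\to\cos\theta\,\chi_{j-}+e^{i\alpha}\sin\theta\,\chi_{j+}.
\end{equation}
This changes finitely many orbitals and conserves the number of atoms. There are $\tau\Omega/2\pi+O(1)$ replacements in $I$, each costing $2k_F\Omega^{-1}\sin^2\theta\int_I\kappa^2d\kappa$. Hence
\begin{equation}
\lim_{\tau\to\infty}\frac E\tau=\frac{k_F}\pi\sum_I\sigma(|g_I|)\int_I\kappa^2d\kappa . \label{upper}
\end{equation}

If all $j$ were replaced, completeness would give a state of the form (\ref{block}), with $g$ equal to $g_I$ on $I$. Its density would be exactly $\rho_0+f_\ell$, where $f_\ell\to f$ uniformly as $\ell\to0$.

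Omitting one replacement changes the density by at most $R(x,t-t_j)$, where $R=|\chi_{0+}(x,t)|^2+|\chi_{0-}(x,t)|^2$. Plancherel's theorem gives $\int R\,dt=2\ell/\Omega$ for every $x$. Summed over $|t_j|>\tau/2$ and averaged over $|t|\le\tau/2$, these changes are bounded by
\begin{equation*}
\int du\,R(x,u)\,\frac{1+\Omega\min(|u|,\tau)/2\pi}{\tau}.
\end{equation*}
This expression is bounded uniformly in $x$ for $\tau\ge1$. It tends to zero by dominated convergence, and so does its contribution to $D$. Letting $\ell\to0$ slowly enough as $\tau\to\infty$, we obtain $D\to0$, while Eq.~(\ref{upper}) gives $E/\tau\to W$.

\section{Conclusions}
\label{concl}

The Pauli principle sets a sharp threshold, $|\hat f|=1/4$, for shape--preserving pulses in an ideal one--dimensional Fermi gas. Below it, and on a sufficiently dense background, the finite lifetime of the quasisolitons of Ref.~\cite{source} can be removed altogether. On a ring this is achieved at any temperature by imprinting the phase slowly with a moving mask. On the line a long lifetime $\tau$ at the Fermi velocity costs the energy $W\tau$. Above the threshold no state of any energy can prevent the decay. By the Bose--Fermi mapping \cite{Girardeau}, the lifetime bound (\ref{life}) also applies to hard--core bosons.

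Some questions remain. The two sides of Eq.~(\ref{gauss}) differ by a logarithm as $Q\to1/4$, and we have not evaluated the constant $C$. The pulse duration required by Eq.~(\ref{error}) is sufficient but has not been optimized. It would also be useful to know what replaces the value $1/4$ in the Lieb--Liniger gas at finite coupling.

\end{document}
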